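# Passing Between Topologies: Finite Energies in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marolf's gated scalar field theories are extended from 1+1 to arbitrary dimension and are made time dependent. Two closed spaces are joined by a path of such theories exactly when they are cobordant and have equal Euler characteristics, which in 3+1 dimensions is no restriction. The ground state energy is finite and continuous along the path. Traversing the path in a finite time $T$ is shown to give a unitary map of Fock spaces that preserves Hadamard states. For a massive field, the energy of the created particles falls faster than any power of $1/T$. Slow transitions are also obtained for massless fields, including the one conjectured by Marolf.

## I. Introduction

A well known objection to topology change is that quantum fields may not survive it. Anderson and DeWitt [1], and later others [2], found that a scalar field acquires infinite energy when a circle splits abruptly into two. Krasnikov [3] has argued that this can be avoided by changing the one-particle Hilbert space.

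Another response is to make the change gradual. Marolf [4] joined two line segments through "gates" governed by a routing matrix in $U(2)$, and showed that the ground state energy is finite along a path from one circle to two. He conjectured that following this path slowly would create little energy. However, his gates ceased to conserve the Klein-Gordon product once they depended on time, and he left the construction of such a process open.

The static problem in one space dimension has since been treated for general boundary conditions and for graphs [5]. For a single particle, interpolations between topologies were introduced in [6] and developed in [7–9]. These include higher dimensional examples. Shapere, Wilczek and Xiong [8] pass through Dirichlet walls to turn two spheres into a torus and four leftover disks.

For a field, walls bring their own divergences [10]. Braunstein [11] studied the particles made by a time dependent barrier in 1+1 dimensions, which changes the topology only as seen at low energy. Brown and Louko [12] formed a perfect wall in a finite time, and report in a later note that the emitted energy is infinite. We know of no earlier construction that carries a quantum field unitarily, with finite energy, between arbitrary closed three-manifolds.

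We give such a construction here. Let $Y_0$ and $Y_1$ be nonempty closed Riemannian manifolds of dimension $d\ge1$, not necessarily connected or orientable. Consider a free, minimally coupled scalar field of mass $m\ge0$, real or complex. For the paths of gated theories defined below, we prove the following.

**(a)** A path from $Y_0$ to $Y_1$ exists if and only if they are (unoriented) cobordant and $\chi(Y_0)=\chi(Y_1)$. For $d=1$ and $d=3$ it always exists.

**(b)** Along any path the ground state energy is finite and continuous. It requires only the subtractions needed on a smooth closed manifold.

**(c)** Any path may be traversed in any finite time $T>0$. The evolution conserves the Klein-Gordon product, is unitary between the usual Hilbert spaces, and takes Hadamard states to Hadamard states. In particular it produces finite energy.

**(d)** Let ${\cal E}$ be the final energy in excess of the final ground state energy. If $m>0$ and the field starts in its vacuum, then ${\cal E}=O(T^{-n})$ for every $n$. If $m=0$ and the number of zero modes is constant along the path, then ${\cal E}=O(1/T)$ when the oscillators start in their vacuum and the zero modes in a wave packet of width $\sqrt T$. Such paths join any two connected orientable three-manifolds, and Marolf's path is also of this kind.

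## II. The Gated Theories

We begin with a complex field on a closed Riemannian manifold $Y$. A *gate* consists of $N$ disjoint isometric copies in $Y$ of a product collar $(-2\ell,2\ell)\times\Sigma$, where $\Sigma$ is a closed $(d-1)$-manifold. Let $x$ be the normal coordinate, and collect the field on the $N$ collars into a column $\phi\in{\bf C}^N$. Cut $Y$ along $x=0$ and impose

$$
\phi|_{0^+}=M\phi|_{0^-},\qquad \partial_x\phi|_{0^+}=M\,\partial_x\phi|_{0^-},\qquad M\in U(N). \tag{2.1}
$$

We write $K_M$ for $-\Delta+m^2$ acting on the $H^2$ functions on the cut manifold that satisfy (2.1).

For $M=1$ this is the field on $Y$. For a permutation matrix it is the field on the smooth manifold obtained by regluing the cuts according to that permutation. For $d=1$ and $N=2$ we recover the static theories of [4]. A real field is allowed whenever $M$ is real.

A *path* is a finite succession of stages of two kinds. In a metric stage, the metric of a fixed manifold varies smoothly. In a gate stage, the metric is fixed and $M(\sigma)$, $0\le\sigma\le1$, varies smoothly from $M(0)=1$. A gate stage ends on a permutation matrix, and the next stage starts from the reglued manifold. In (b)–(d) we also allow the last stage to end on any matrix.

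The dependence on $M$ can be moved from the domain into the operator, as was done for a particle in [9]. Choose a smooth $\eta(x)\in[0,1]$ equal to $1$ near $x=0$ and to $0$ for $x\ge\ell$. Let $g(\sigma)$ be multiplication by $M(\sigma\eta(x))$ on $0<x<2\ell$ and by $1$ elsewhere. It is unitary and carries $H^2(Y)$ onto the domain of $K_{M(\sigma)}$. On the collars,

$$
g^{-1}K_Mg=-(\partial_x+g^{-1}\partial_xg)^2-\Delta_\Sigma+m^2 , \tag{2.2}
$$

where the coefficient $g^{-1}\partial_xg$ is smooth and vanishes near the cut. This is a symmetric first order perturbation of $K_1$. Hence $K_M$ is self-adjoint, and its spectrum consists of eigenvalues $\omega_j^2\ge m^2$ that vary continuously with $\sigma$.

### A. The topologies that can be reached

Call a gate stage a *swap* if $N=2$ and it ends on the transposition. Any two disjoint embedded collars of the same $\Sigma$ can be swapped, since (after narrowing them) a metric stage makes them isometric products. Write $Y\sim Y'$ if $Y'$ is obtained from $Y$, up to diffeomorphism, by swaps. Every permutation is a product of transpositions, so this holds exactly when a path joins $Y$ to $Y'$.

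The condition in (a) is Reinhart's condition for the existence of a Lorentz cobordism [13]. Its connection with cutting and pasting is known [14], at the level of groups in which a common manifold may be added to both sides. We adapt that surgery argument so that no added manifold is needed.

A swap preserves $\chi$, which equals $\chi(\text{cut manifold})-2\chi(\Sigma)$ both before and after. It also preserves the cobordism class. Indeed, a cobordism is obtained by attaching the two ends of the band $[0,1]\times[-\ell,\ell]\times\Sigma$ to the two collars in the top of $Y\times[0,1]$, with $x$ reversed at one end. The condition in (a) is therefore necessary.

For the converse, note that the classes of nonempty manifolds form a commutative semigroup under disjoint union, which we write as $+$. Let $S$ be the class of $S^d$. Two simple swaps give the following facts.

- Swapping two concentric spheres in a small ball of $Y$ detaches a copy of $Z=S^{d-1}\times S^1$ and leaves $Y$ unchanged. Thus $Z$ is a zero for the semigroup. We assign the class $0$ to the empty manifold as well.
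- Swapping the boundaries of two disjoint balls in $Z$, with $x$ directed into one and out of the other, glues the balls to each other. Thus $0=Z'+S$ for some $Z'$, and $S$ is invertible.

Now let $Y'$ be obtained from $Y$ by surgery on $S^p\times D^{d-p}$, with $0\le p\le d-1$. Write

$$
S^d=(D^{p+1}\times S^{d-p-1})\cup(S^p\times D^{d-p}),
$$

and swap the common boundary of these pieces with the boundary of the surgery region in $Y$. This gives

$$
Y+S=Y'+X_p,\qquad X_p=S^p\times S^{d-p}. \tag{2.3}
$$

The standard surgery on $Y=S^d$ gives $X_p+X_{p+1}=2S$. Since $X_0=2S$, we find $X_p=(1+(-1)^p)S$ for $0\le p\le d$. For odd $d$ this implies $2S=X_d=0$.

It follows that passing a handle of index $\lambda$ in a cobordism changes the class by $(-1)^\lambda S$. For $1\le\lambda\le d$ this is (2.3) with $\lambda=p+1$. Handles of index $0$ and $d+1$ create and remove a sphere, and so obey the same rule. For any cobordism $W$ from $Y$ to $Y'$ we thus have

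$$
Y'=Y+\big(\chi(W)-\chi(Y)\big)S. \tag{2.4}
$$

For even $d$ we have $2\chi(W)=\chi(Y)+\chi(Y')$, so the last term vanishes when $\chi(Y)=\chi(Y')$. For odd $d$, apply (2.4) to $W={\bf RP}^{d+1}$, which has no boundary and has $\chi=1$. This gives $S=0$, so the last term always vanishes. Since all closed manifolds of dimension $1$ or $3$ bound [15], this proves (a) for a complex field.

For a real field the matrices must stay in $SO(N)$. Each $\Sigma$ used above is a sphere or a product of two spheres, and so bounds a region in a ball. Accompany each swap by a second one that exchanges two small copies of this region. The second swap does not affect the diffeomorphism type, and the combined permutation lies in $SO(4)$. This proves (a) for a real field.

### B. Paths with a single zero mode

For $m=0$, the zero modes of $K_M$ are the locally constant functions on the cut manifold that satisfy (2.1). We give two examples of paths on which there is always exactly one.

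The first is Marolf's. Two segments of length $L$ are joined by $\phi(0)=M_\theta\phi(L)$, and likewise for $\partial_x\phi$, where

$$
M_\theta=\begin{pmatrix}-\cos\theta&\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}. \tag{2.5}
$$

As $\theta$ falls from $\pi/2$ to $0$, one circle becomes two, with the field periodic on one and antiperiodic on the other. This is a gate stage with $M=M_\theta M_{\pi/2}^{-1}$. The zero modes are the fixed vectors of the reflection $M_\theta$, which form a line.

For the second, let $Y_0$ and $Y_1$ be connected orientable three-manifolds. They have Heegaard splittings $H\cup_{f_0}H'$ and $H\cup_{f_1}H'$ along a surface $\Sigma$ of a common genus, which we may take to be at least three. The orientation preserving mapping class group of such a surface equals its commutator subgroup [16]. Up to isotopy we may therefore write

$$
f_1=f_0\prod_i a_ib_ia_i^{-1}b_i^{-1},\qquad f_0=f_0\prod_i a_ia_i^{-1}b_ib_i^{-1}. \tag{2.6}
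$$

Represent each of the $N-1$ letters on the right by a slab $[0,1]\times\Sigma$ whose ends are marked so as to differ by that letter. Then $Y_0$ is a chain of slabs running from $H$ to $H'$, and $Y_1$ is the same chain with the slabs reordered.

After a metric stage, place one gate on the $N$ interfaces and set

$$
M=(V\oplus1)(1\oplus V)^{-1}, \tag{2.7}
$$

where $V\in U(N-1)$ runs from the identity to the required permutation. For a real field, insert two trivial slabs and exchange them if necessary to make the permutation even.

Suppose that a zero mode has the values $c_0$ on $H$, $c\in{\bf C}^{N-1}$ on the slabs, and $c_N$ on $H'$. Condition (2.1) reads $(V^{-1}c,\,c_N)=(c_0,\,V^{-1}c)$, which says that all these entries are equal. There is thus exactly one zero mode for every $V$. The same is true during the initial and final metric stages, since the manifolds are connected.

### C. Ground state energies

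We define the ground state energy $\sum_j\omega_j$ of the complex field by the usual heat kernel prescription,

$$
E=-\frac1{2\sqrt\pi}\,{\rm Pf}\int_0^\infty\frac{d\tau}{\tau^{3/2}}\,{\rm Tr}\,e^{-\tau K}, \tag{2.8}
$$

where Pf denotes the finite part at $\tau=0$. A real field has half this energy.

On a smooth closed manifold the discarded terms are integrals of local curvature polynomials. The heat expansion is uniform over a smooth family of metrics, so $E$ is continuous during a metric stage. We now use finite propagation speed, in the manner of [17], to show that a gate adds no divergence.

Let $\Theta$ be the characteristic function of the region $|x|<\ell$. Let $\hat M$ be the unitary operator equal to $M$ on $0<x<2\ell$ and to $1$ elsewhere. For $|t|<\ell$,

$$
\begin{aligned}
\cos(t\sqrt{K_M})\,\Theta&=\hat M\cos(t\sqrt{K_1})\,\Theta\,\hat M^{-1},\\
\cos(t\sqrt{K_M})\,(1-\Theta)&=\cos(t\sqrt{K_1})\,(1-\Theta).
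\end{aligned} \tag{2.9}
$$

Indeed, a smooth wave on $Y$ that starts inside the region stays inside the collars, where $\hat M$ turns it into a solution obeying (2.1). A wave that starts outside does not reach the cut. Such initial data are dense, and (2.9) follows.

Consequently ${\rm Tr}\,F(\sqrt{K_M})={\rm Tr}\,F(\sqrt{K_1})$ for each even Schwartz function $F$ whose Fourier transform is supported in $(-\ell,\ell)$. Now split the integral

$$
e^{-\tau\omega^2}=(4\pi\tau)^{-1/2}\int e^{-t^2/4\tau}\cos\omega t\,dt
$$

with a smooth even cutoff, supported in $(-\ell,\ell)$ and equal to one near $t=0$. The first part is a function $F$ of this kind. For $\tau\le1$, the second is bounded by $C_n\tau^n(1+\omega)^{-n}$ for every $n$.

The eigenvalues of $K_M$ are bounded below by the Neumann eigenvalues of the cut manifold, which obey Weyl's law. Hence, uniformly in $M$,

$$
{\rm Tr}\,e^{-\tau K_M}-{\rm Tr}\,e^{-\tau K_1}=O(\tau^n)\qquad\text{for every } n. \tag{2.10}
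$$

Both traces are also uniformly bounded for $\tau\ge1$. The integral for $E(M)-E(1)$ therefore converges absolutely with no subtraction, and it is continuous by dominated convergence. This proves (b).

## III. The Time Dependent Theories

Parametrize a path smoothly by $s\in[0,1]$, pausing at the beginning and end of each stage, and put $s=\epsilon t$ with $\epsilon=1/T$. The theory is static for $t\le0$ and for $t\ge T$. The field obeys the Klein-Gordon equation of the metric $-dt^2+h_t$, where $h_t$ is the current spatial metric, together with (2.1) for the current value of $M$.

The Klein-Gordon product is conserved. The flux $\phi_1^\dagger\partial_x\phi_2-\partial_x\phi_1^\dagger\phi_2$ is the same on both sides of the cut because $M$ is unitary, and no time derivative of $M$ enters.

This does not contradict [4]. There the condition $\phi^\pm|_{0^+}=M\phi^\pm|_{0^-}$ was imposed separately on the two moving parts $\phi^\pm(x\mp t)$. Differentiating it in time gives

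$$
\partial_x\phi|_{0^+}=M\,\partial_x\phi|_{0^-}-\dot M(\phi^+-\phi^-)|_{0^-}. \tag{3.1}
$$

The two prescriptions thus agree for constant $M$, and it is the last term of (3.1) that spoils conservation.

Conservation alone does not give a unitary quantum theory, since infinitely many particles might be created. To exclude this we need estimates on the classical solutions.

### A. The classical evolution

We first write the whole history in the fixed Hilbert space ${\cal H}=L^2(Y_0)$ by setting $\phi=G(s)\psi$. In a gate stage we use the unitary $g$. In a metric stage we multiply by the square root of the ratio of the initial to the current volume element. Each stage is composed with the final value of $G$ from the preceding one. The field equation becomes

$$
(\partial_t-B^\dagger)(\partial_t+B)\psi+K\psi=0,\qquad B=G^{-1}\partial_tG. \tag{3.2}
$$

Here $K(s)\ge0$ is self-adjoint on the fixed domain ${\cal D}=H^2(Y_0)$ and is smooth in $s$ as a map ${\cal D}\to{\cal H}$. The operator $B$ is $\epsilon$ times a smooth family of bounded operators on ${\cal H}$. It jumps across the cut and so does not preserve ${\cal D}$. For this reason we differentiate only in time.

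Call a path *regular* if $\dim\ker K(s)$ is constant, as it is whenever $m>0$. On a regular path the nonzero frequencies exceed some $\gamma>0$, and the projection $Q(s)$ onto the kernel is smooth as a map ${\cal H}\to{\cal D}$. Following Kato [18], solve $R'=[Q',Q]R$ with $R(0)=1$. Then $R$ is unitary, preserves ${\cal D}$, and carries $\ker K(0)$ to $\ker K(s)$. By absorbing $R$ into $G$ we may assume that the kernel is fixed.

We treat two cases together. For a regular path we take $T\ge1$, and all constants below are independent of $T$. For a general path $T$ is fixed, the constants may depend on it, and $\gamma$ is a positive lower bound for the nonzero frequencies of the two end theories.

Put $A=K+\epsilon^2$. With a source $r$ added, (3.2) reads

$$
\ddot\psi+\Gamma\dot\psi+(A+\Lambda)\psi=r,\qquad \Gamma=B-B^\dagger,\quad\Lambda=\dot B-B^\dagger B-\epsilon^2 . \tag{3.3}
$$

The time derivatives of the coefficients satisfy

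$$
\|\Gamma^{(i)}\|\le C_i\epsilon^{i+1},\qquad\|\Lambda^{(i)}\|\le C_i\epsilon^{i+2},\qquad\|A^{(i)}v\|\le C_i\epsilon^i\|Av\|. \tag{3.4}
$$

On a regular path the last bound holds because the derivatives of $K$ vanish on the fixed kernel, while $\|Kv\|$ controls the ${\cal D}$ norm on its complement. Since $\dot A$ is symmetric, interpolation also gives $|\langle v,\dot Av\rangle|\le C\epsilon\langle v,Av\rangle$.

For a solution $\psi$ of (3.3) that is smooth in $t$ with values in ${\cal D}$, define

$$
F_k=\sum_{j\le k}\Big(\|\psi^{(j+1)}\|^2+\langle\psi^{(j)},A\psi^{(j)}\rangle\Big),\qquad \rho_k=\sum_{j\le k}\|r^{(j)}\|.
$$

Note that $\epsilon\|\psi^{(j)}\|\le\sqrt{F_k}$ for $j\le k$. Differentiate (3.3) $j$ times and solve for $A\psi^{(j)}$. By induction on $j$,

$$
\|A\psi^{(j)}\|\le C(\sqrt{F_k}+\rho_k),\qquad j\le k-1. \tag{3.5}
$$

Inserting (3.4) and (3.5) in the differentiated equations gives, for $j\le k$,

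$$
\psi^{(j+2)}+\Gamma\psi^{(j+1)}+A\psi^{(j)}=O(\epsilon\sqrt{F_k}+\rho_k).
$$

Take the real part of the inner product with $\psi^{(j+1)}$. The term in $\Gamma$ drops out because $\Gamma^\dagger=-\Gamma$, and we obtain $|\dot F_k|\le C(\epsilon F_k+\rho_k\sqrt{F_k})$. For $t,t_0\in[-T,2T]$, Gronwall's inequality yields

$$
\sqrt{F_k(t)}\le C_k\Big(\sqrt{F_k(t_0)}+T\sup_{[-T,2T]}\rho_k\Big). \tag{3.6}
$$

This proves uniqueness, and it also gives existence. Let ${\cal S}_0$ and ${\cal S}_1$ be the spaces of solutions of the initial and final static theories with rapidly decreasing mode coefficients. Replace $A$ in (3.3) by the bounded operator $A_\delta=A(1+\delta A)^{-1}$, so that (3.3) becomes an ordinary differential equation in ${\cal H}$. The identity

$$
\dot A_\delta=(1+\delta A)^{-1}\dot A(1+\delta A)^{-1}
$$

and its derivatives show that (3.4) holds for $A_\delta$ uniformly in $\delta$. For $r=0$ and initial data in ${\cal S}_0$, (3.5) and (3.6) then bound every time derivative of $(1+\delta A)^{-1}\psi_\delta$ in ${\cal D}$. This function differs from $\psi_\delta$ by $\delta A_\delta\psi_\delta=O(\delta)$. A weak limit as $\delta\to0$ is therefore a solution, smooth in $t$ with values in ${\cal D}$.

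The argument works in both directions of time. We obtain a continuous bijection $U:{\cal S}_0\to{\cal S}_1$ that preserves the Klein-Gordon product.

On static solutions, let $\|\cdot\|_k$ denote $\sqrt{F_k}$ with $A$ replaced by $K+1$, evaluated at $t=0$ or $t=T$ as appropriate. These norms differ from $\sqrt{F_k(t)}$, for $t\in[-T,2T]$, by at most a fixed power of $T$. A static solution grows at most linearly, so the solution that starts as $u\in{\cal S}_0$ obeys, for all $t$,

$$
\|\psi(t)\|_{\cal D}+\|\dot\psi(t)\|\le C(T+|t|)\,\|u\|_1. \tag{3.7}
$$

### B. The mixing of frequencies

Let $\Pi^\pm$ project a static solution onto its strictly positive or strictly negative frequencies. We claim that, for all $k$ and $n$,

$$
\|(\Pi^\pm U-U\Pi^\pm)u\|_k\le C_{k,n}T^{-n}\|u\|_1 . \tag{3.8}
$$

The essential feature is that the norm on the right does not depend on $k$. We prove (3.8) by filtering the entire history in time, in the spirit of the pseudodifferential approach to adiabatic theory [19].

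Choose a smooth function $\zeta(\omega)$ equal to $0$ for $\omega\le\gamma/3$ and to $1$ for $\omega\ge2\gamma/3$, and let $D=i\partial_t$. On static solutions $\zeta(D)=\Pi^+$. In general $\zeta(D)$ is convolution with a distribution $\kappa(t)$. Since $\zeta'$ has compact support, $t\kappa(t)$ is a Schwartz function.

Let $\psi$ be the solution that starts as $u$. The filtered history $w=\zeta(D)\psi$ solves (3.3) with the source

$$
r=[A+\Lambda,\zeta(D)]\psi+[\Gamma,\zeta(D)]\dot\psi . \tag{3.9}
$$

The commutator of $\zeta(D)$ with a coefficient $X(t)$ has the kernel $(X(t)-X(t'))\kappa(t-t')$. This kernel is smooth, and it and its derivatives decrease rapidly in $t-t'$. By (3.7), every $\rho_k$ is bounded on $[-T,2T]$ by a multiple of $\|u\|_1$. For a general path at fixed $T$ this is all we need.

For a regular path we show in addition that $\rho_k=O(T^{-n})\|u\|_1$ for every $n$. Expand $X(t')$ about $t$ to order $n$. By (3.4) and (3.7), the remainder contributes $O(\epsilon^nT)\|u\|_1$ to $r$ and to each of its derivatives. In the other terms, multiplying $\kappa$ by $(t-t')^j$ with $j\ge1$ amounts to differentiating $\zeta$. It therefore suffices to bound $a(D)\psi(t)$ in ${\cal D}$, where $a$ is smooth and compactly supported in $(0,\gamma)$. We allow $a$ to take values in the bounded operators on ${\cal D}$.

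Fix $t$. No frequency of $K(t)$ lies in $(0,\gamma)$, so

$$
b(\omega)=a(\omega)\big(K(t)-\omega^2\big)^{-1}
$$

is a smooth, compactly supported family of maps ${\cal H}\to{\cal D}$, with bounds uniform in $t$ and $T$. The field equation gives

$$
a(D)\psi=b(D)\Big[\big(K(t)-K(\cdot)\big)\psi-\Gamma\dot\psi-(\Lambda+\epsilon^2)\psi\Big]. \tag{3.10}
$$

Evaluate this at $t$ and again expand the coefficients about $t$. Apart from a remainder $O(\epsilon^nT)\|u\|_1$, the result is a finite sum of terms $\epsilon\,\tilde a(D)\psi(t)$. Each $\tilde a$ is supported within the support of $a$ and has uniformly bounded derivatives. Repeating the step $n$ times gives $a(D)\psi(t)=O(\epsilon^nT)\|u\|_1$. As $n$ is arbitrary, this is the required bound on $\rho_k$.

It remains to examine $w$ at early and late times. The function $\psi-u$ vanishes for $t\le0$, and $\kappa$ is smooth and rapidly decreasing away from the origin. At $t=-T$, the difference $w-\Pi^+u$ and all its time derivatives are therefore $O(T^{-n})\|u\|_1$ in ${\cal D}$. The same holds for $w-\Pi^+Uu$ at $t=2T$.

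Now apply (3.6), with $t_0=-T$ and $t=2T$, to the difference between $w$ and the exact solution that starts as $\Pi^+u$. This proves (3.8) for $\Pi^+$. Using $\zeta(-\omega)$ proves it for $\Pi^-$.

Let $e_j$ and $e'_i$ be bases of initial and final solutions, with the zero modes first and then the normalized modes of both signs in order of increasing $|\omega|$. Write $\Delta^\pm=\Pi^\pm U-U\Pi^\pm$. By Weyl's law and (3.8), the Klein-Gordon products satisfy

$$
|(e'_i,\Delta^\pm e_j)|\le C_n(Ti)^{-n}j^{c},
$$

with $c$ independent of $n$. The Klein-Gordon adjoint of $\Delta^\pm$ is $U^{-1}\Pi^\pm-\Pi^\pm U^{-1}$, to which (3.8) applies for the reversed path. This gives the same bound with $i$ and $j$ exchanged. Taking the geometric mean,

$$
|(e'_i,\Delta^\pm e_j)|\le C_n\,(T\,i\,j)^{-n}\qquad\text{for every } n. \tag{3.11}
$$

These matrix elements include all the Bogoliubov coefficients $\beta_{ij}$ and all the couplings between zero modes and oscillators.

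### C. The energy produced

We quantize the oscillators in Fock space and the zero modes as free particles. Equivalently, we use the Fock space of the complex structure $J=i(\Pi^+-\Pi^-)+J^{\rm zero}$, where $J^{\rm zero}$ is any compatible complex structure on the finite dimensional phase space of zero modes.

By (3.11), and since $U$ and $U^{-1}$ preserve rapid decrease, $\Delta=J_1U-UJ_0$ has rapidly decreasing matrix elements. In particular it is Hilbert-Schmidt. If $\Omega$ is the symplectic form, the one-particle norms satisfy

$$
\|Uu\|^2=\Omega(Uu,J_1Uu)=\|u\|^2+\Omega(Uu,\Delta u),
$$

so $U$ is bounded, and likewise $U^{-1}$. Shale's theorem [20] states that a bounded invertible symplectic map is unitarily implemented between the two Fock spaces exactly when $J_1U-UJ_0$ is Hilbert-Schmidt. The quantum evolution is thus unitary.

On a static closed space, the Hadamard states are those whose two-point function differs from that of the $J$ vacuum by a smooth function [21]. For the evolved $J_0$ vacuum, the difference is given by

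$$
UJ_0U^{-1}-J_1=U(J_0U^{-1}-U^{-1}J_1).
$$

This has rapidly decreasing matrix elements, and hence a smooth kernel. A smooth addition to the initial two-point function remains smooth because $U$ is continuous on ${\cal S}_0$. Hadamard states therefore remain Hadamard. Their renormalized stress tensor is smooth and their energy is finite, which proves (c).

Suppose now that the path is regular. If there are no zero modes and the field starts in its vacuum, (3.11) gives

$$
{\cal E}=\sum_{i,j}|\omega'_i|\,|\beta_{ij}|^2=O(T^{-n})\qquad\text{for every } n. \tag{3.12}
$$

If there are zero modes, no normalizable ground state exists. Start the oscillators in their vacuum, and give each zero mode amplitude $q$ a centered Gaussian wave function with $\langle|q|^2\rangle=T$. Then $\langle|\dot q|^2\rangle=O(1/T)$, so the initial energy is within $O(1/T)$ of the ground state energy.

By (3.11), the final oscillators again carry energy $O(T^{-n})$, and the initial oscillators contribute only $O(T^{-n})$ to the final zero mode energy. What remains is the contribution of the initial zero modes to the final zero mode energy. By (3.6) with $k=0$, it is at most

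$$
C\,\big\langle|\dot q|^2+\epsilon^2|q|^2\big\rangle=O(1/T), \tag{3.13}
$$

summed over the zero modes. Together with Section II B, this proves (d).

In the slow limit, the work done on the field is thus just the difference of the two ground state energies. On Marolf's path (2.5) that energy has the constant value $-\pi/12L$ [4], so the total work tends to zero, as he conjectured. In 3+1 dimensions, the vacuum of a massive field on any closed three-manifold can be carried to the vacuum on any other, with a probability of error smaller than any power of $1/T$.

Some questions remain. When the number of zero modes changes, as it does for a massless field on a circle that splits into two periodic circles, we have shown that the energy is finite but not that it becomes small. Our fields are free. Our gates, like those of [4], are nonlocal and externally prescribed, so the results do not show that gravity generates such transitions. A natural next step is to make $M$ a quantum variable, as was done for a single particle in [6].
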